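# Optimal auctions with i.i.d. values: short proofs without dual flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Wang proved three theorems on revenue-optimal dominant-strategy auctions with i.i.d. values. Two-point priors admit an explicit optimal auction. For general finite priors, computing the optimal revenue and constructing an optimal mechanism are #P-hard, both for one buyer and for two items. We give shorter, self-contained proofs of all three theorems at full strength. The largest simplification is for two items, where a lexicographic prior and a decomposition into vertices replace the dual flow and its stability analysis.

## 1. The theorems and what is new

There are $n$ additive buyers and $m$ items. All $nm$ values are drawn independently from a prior $F$ with finite positive support. Let $\mathrm{OPT}(F;n,m)$ be the largest expected revenue of a randomized mechanism that is dominant-strategy incentive compatible (DSIC) and ex-post individually rational (IR). Utilities are taken in expectation over the mechanism's randomness.

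In computational statements, $F$ is rational and given in binary, and $n,m$ are unary. Reductions are deterministic polynomial-time Turing reductions. A *construction oracle* fixes an arbitrary optimal mechanism for each instance. Given a profile and a rational $e>0$, it returns the allocation probabilities and payments at that profile, rounded down to multiples of $e$. Construction is #P-hard if a reduction succeeds with every such oracle.

The following theorems are due to Liu, Liu and Wang [LLW].

**Theorem A.** For every two-point prior and all $n,m$, an explicit deterministic auction with nonnegative payments is optimal. Its revenue is given by (2) below. Its outcomes and its revenue are computable in polynomial time.

**Theorem B.** For $n=1$, computing $\mathrm{OPT}$ and constructing an optimal mechanism are #P-hard, even if $F$ has exactly $2m+2$ support points, all in $(0,1]$. This remains true if only deterministic mechanisms are allowed.

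**Theorem C.** Let $m=2$ and let $F$ be supported in $(0,1]$.

1. It is #P-hard to compute $\mathrm{OPT}$, to compare it with a given rational, or to approximate it within an additive error given in binary.
2. Constructing an optimal mechanism is #P-hard.

**Earlier work.** Two-point i.i.d. priors had been solved for one buyer [CMPY], for two items [Yao], and under Bayesian incentive compatibility [MT]. Single-buyer hardness was known for non-identical items [DDT14, CMPY]. To my knowledge, the only previous proofs of Theorems A–C are those of [LLW]. They use the dual flows of [CDW], and the proof of Theorem C passes through more than thirty intermediate statements.

**What is new.** The contribution is the proofs.

- For Theorem A, we use essentially the auction of [LLW]. One summation by parts replaces the flow. This is a modest simplification.
- For Theorem B, we keep the idea of two nearly tied bundle prices [CMPY, LLW]. Three direct payment bounds replace the flow, the loss identity and the stability theorem.
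- For Theorem C, we keep from [LLW] the staircase-shaped menus, a rare high value (see also [KMSSW]), the capacity recursion, and the use of finite differences. The analysis changes in three ways:
  - A lexicographic prior forces the menus one type at a time, and stability follows from the bit length of vertices.
  - A crude estimate for the high value and a local exchange argument replace the exact solution of the extended auction problem.
  - One extra lottery makes a hard quantity visible as the identity of the scarcer item. This removes the tied prices, the concave revenue frontier and the perturbation expansion that [LLW] use for part 2.

We use two outside facts. Counting the subsets of a list of positive integers with a given sum is #P-hard [FH, HK]. The vertices of a rational polytope have bit length polynomial in that of its defining inequalities [Sch, Chapter 10].

## 2. Preliminaries

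We write $|x|$ for the coordinate sum of a nonnegative vector, and $r^\pm=\max(\pm r,0)$. Notation introduced in Sections 3, 4 and 5 is local to each.

A *menu* gives each type $t$ an allocation $x(t)\in[0,1]^m$ and a utility $u(t)\ge0$. The payment is $t\cdot x(t)-u(t)$, and we require
$$u(t')\ge u(t)+(t'-t)\cdot x(t)\qquad\text{for all }t,t'.\tag{IC}$$
A mechanism is DSIC and ex-post IR exactly when each buyer faces a menu for every fixed profile of the others.

By (IC), $u$ is nondecreasing, so we may raise all payments until the lowest type has utility $0$. We call such a menu *normalized*. Every menu of an optimal mechanism is normalized. Payments in a normalized menu are nonnegative, since otherwise the lowest type would deviate.

Scaling all values scales revenue and preserves optimal allocations. We may therefore ignore the requirement that values be at most $1$.

Both hardness proofs use a standard digit encoding. Write $\beta(I)=\sum_{j\in I}\beta_j$.

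**Lemma 1.** Given $k\ge2$ and positive integers $\Lambda$, $T$ and $\beta_1<\dots<\beta_{2k}$, it is #P-hard to compute the number $N$ of sets $I\subseteq[2k]$ with $\beta(I)=T$, even under these promises:

- $\Lambda\le\beta_j\le(1+16^{-k})\Lambda$ for all $j$, $\ \beta([2k])\ge2T+3$, and $N\le2^k$.
- With repetitions allowed, fewer than $k$ of the $\beta_j$ sum to less than $T$, and more than $k$ sum to more than $T$. Any $k$ that sum to $T$ are distinct.

*Proof.* Take a subset-sum instance $w_1,\dots,w_k$ with target $t$. By appending the useless number $2t+3$, we may assume $k\ge2$ and $\sum w_i\ge2t+3$. Put
$$G=1+k\sum w_i,\qquad m_i=G(k+1)^{i-1},\qquad\Lambda=16^kG(k+1)^k.$$
Let the $\beta_j$ be the numbers $\Lambda+m_i$ and $\Lambda+m_i+w_i$, and let $T=k\Lambda+\sum m_i+t$. The size conditions are immediate.

Suppose $k$ of the numbers sum to $T$. Reducing modulo $G$ shows that their $w$-parts sum to $t$. Uniqueness of base-$(k+1)$ expansions then shows that exactly one number comes from each pair. Conversely, every solution gives such a choice. So $N$ is the number of solutions. ∎

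## 3. Proof of Theorem A

Let a value be $a$ with probability $p$ and $b=a+\Delta>a$ with probability $q=1-p$. Let $S_i$ be the set of items buyer $i$ reports high, let $D_i$ be the set of items no opponent of $i$ reports high, and put $e_i=|S_i\cap D_i|$. Let $L$ be the set of items nobody reports high, and put $c=|L|$. Thus $|D_i|=c+e_i$.

For $c\ge1$ and $R\sim\mathrm{Bin}(c+r,q)$, define
$$\phi(c,r)=a-\Delta\frac{\Pr[R>r]}{c\Pr[R=r]}=a-\frac\Delta p\int_0^q\Big(\frac tq\Big)^r\Big(\frac{1-t}p\Big)^{c-1}dt.$$
The second form comes from the beta integral for a binomial tail. It shows that $\phi$ increases in $r$ and decreases in $c$. So for each $d$ there is $\theta_d\in\{0,\dots,d\}$ such that, for $0\le r<d$, we have $\phi(d-r,r)>0$ exactly when $r\ge\theta_d$. Set $\phi(0,r)=0$.

**The auction.** Define
$$\Theta_i=\max\big(\{\theta_{|D_i|}\}\cup\{e_l+\mathbf 1[l<i]:l\ne i\}\big),\qquad g_i=e_i-\Theta_i.$$
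Buyer $i$ *wins* if $g_i\ge0$. There is at most one winner. She receives $S_i\cup D_i$ and pays its reported value minus $\Delta g_i$, which is nonnegative. Every other item that somebody reports high is sold at price $b$ to the first such buyer.

**Truthfulness.** Fix the opponents' reports. A truthful buyer of type $S$ gets utility $\Delta g_i(S)^+$. Adding an item of $D_i$ to her report raises $g_i$ by $1$. Adding any other item raises $g_i$ by $0$ or $1$.

A losing report gives her utility at most $0$. A winning report $S'$ gives her
$$\Delta\big(g_i(S')+|(S\setminus S')\cap D_i|-|S'\setminus S|\big)\le\Delta g_i(S).$$
So the auction is DSIC and ex-post IR.

**Optimality.** Take any DSIC, ex-post IR mechanism. Condition on the opponents of $i$ and on $S_i\setminus D_i$. Then $d=|D_i|$ is fixed and $e_i\sim\mathrm{Bin}(d,q)$. Let $U_r$ and $X_r$ be the expectations of $u_i$ and of $\sum_{j\in L}x_{ij}$ given $e_i=r$.

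Average (IC) over a uniformly random $r$-subset of $D_i$ and a uniformly random additional item of $D_i$. This gives $U_{r+1}-U_r\ge\Delta X_r/(d-r)$. Hence
$$\mathbb E u_i=U_0+\sum_{r<d}\Pr[e_i>r](U_{r+1}-U_r)\ \ge\ \mathbb E\Big[(a-\phi(c,e_i))\sum_{j\in L}x_{ij}\Big].\tag1$$
Revenue is welfare minus utility, and each item outside $L$ contributes welfare at most $b$. So revenue is at most
$$b\,\mathbb E[m-c]+\mathbb E\sum_i\sum_{j\in L}\phi(c,e_i)x_{ij}.$$
By the supply constraints and the monotonicity of $\phi$, this is at most
$$mb(1-p^n)+\mathbb E\big[c\,\phi(c,\max_ie_i)^+\big].\tag2$$

In our auction the conditioning fixes $\Theta_i$. Thus $U_r=\Delta(r-\Theta_i)^+$ and $X_r=(d-r)\mathbf 1[r\ge\Theta_i]$, so (1) is an equality. Items outside $L$ go to buyers who value them at $b$. The items of $L$ go to a buyer with largest $e_i$ exactly when her $\phi$ is positive. So the auction earns (2).

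**Computation.** The thresholds $\theta_d$, and hence the outcomes, are computable directly. Put $\omega=1-p^n-nqp^{n-1}$. Since items are independent,
$$\Pr[\,|L|=c,\ \max_i e_i\le r\,]=\frac{m!\,p^{nc}}{c!}\,[w^{m-c}]\ \exp(\omega w)\Big(\sum_{h=0}^r\frac{(qp^{n-1}w)^h}{h!}\Big)^n.$$
Truncating the series at degree $m$ computes (2) in polynomial time. ∎

## 4. Proof of Theorem B

Take an instance of Lemma 1 and put $m=k$. For $R\in\{T,T+1\}$, let $\tau_R$ be the probability that $m$ independent uniform draws from the $\beta_j$ sum to at least $R$. Then $\tau_T-\tau_{T+1}=m!\,N/(2m)^m$, so it suffices to compute $\tau=\tau_R$.

**The prior.** For a rational $\theta\in[0,1]$, put
$$\eta=\frac1{10m3^mR},\qquad\frac1P=3^{-m}-\eta^m\theta,\qquad a=\frac{P-1}m.$$
Thus $3^m\le P\le2\cdot3^m$. A value is $a$ plus an excess. The excess is $1$ with probability $2/3$, is $0$ with probability $1/3-\eta$, and is $\beta_j/R\in(0,1)$ with probability $\eta/(2m)$ for each $j$. This gives $2m+2$ support points. We identify a type with its vector $\xi$ of excesses.

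We have $|\xi|\ge1$ exactly when some excess is $1$, or when all excesses are intermediate and their $\beta_j$ sum to at least $R$. Otherwise $|\xi|\le1-1/R$. Hence
$$\rho:=\Pr[|\xi|<1]=3^{-m}-\eta^m\tau.$$
Posting the grand bundle at price $ma$ earns $ma$. Posting it at price $P=ma+1$ earns $P(1-\rho)=ma+P\eta^m(\tau-\theta)$.

**No menu earns more.** Take a normalized menu and average it over permutations of the items. With $e_j$ the unit vectors, write
$$x(0)=(z,\dots,z),\qquad u(e_j)=z+g,\qquad|x(e_j)|=m-\delta.$$
Here $\delta\ge0$. By (IC), $u(\xi)\ge z|\xi|$ for all $\xi$, and in particular $g\ge0$. Type $0$ pays $maz$. We bound the other payments.

1. Type $e_j$ pays at most $P-z-g-a\delta$.
2. Every type can report $e_1$, so $u(\xi)\ge z+g+|\xi|-1-\delta$. Hence every type pays at most $P-z-g+\delta$.
3. Let $0<|\xi|<1$, and let $\bar x=x_j(\xi)$ be the largest coordinate of $x(\xi)$. Type $e_j$ can report $\xi$, so $z+g\ge z|\xi|+(1-|\xi|)\bar x$. Thus $\bar x\le z+Rg$, and $\xi$ pays at most $(ma+|\xi|)\bar x-z|\xi|\le maz+PRg$.

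Summing over types, the revenue is at most
$$\begin{aligned}&z\,ma+(1-z)P(1-\rho)\\&\quad-g\big(1-\rho-PR\Pr[0<|\xi|<1]\big)\\&\quad-\delta\big(m(a+1)\Pr[\xi=e_1]-(1-\rho)\big).\end{aligned}$$
The bracket multiplying $g$ is at least $2/3-PRm\eta>0$. The bracket multiplying $\delta$ is positive because
$$m(a+1)\Pr[\xi=e_1]\ge3^m\cdot\tfrac23(\tfrac13-\eta)^{m-1}\ge2(1-3m\eta)>1.$$
So the revenue is at most
$$ma+(1-z)P\eta^m(\tau-\theta).$$
The better of the two posted prices is therefore optimal, and it is deterministic.

**The reductions.** For $\theta=0$, the optimal revenue $ma+P\eta^m\tau$ reveals $\tau$.

For $\theta\ne\tau$, the last bound forces $z=\mathbf 1[\tau<\theta]$ in every optimal menu. Since $z$ is an average of probabilities, the original menu also gives each item to type $0$ with probability $\mathbf 1[\tau<\theta]$. As $\tau$ is a multiple of $(2m)^{-m}$, binary search with a construction oracle finds it. ∎

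## 5. Proof of Theorem C

We first build a prior whose best menus have prescribed allocations (§5.1). A rare high value then turns revenue maximization into a packing problem (§5.2). Its solution obeys a recursion (§5.3), from which we extract $N$ (§§5.4–5.6).

### 5.1 A prior with prescribed menus

The *capacity* of a two-item menu is $y=(\max_tx_1(t),\max_tx_2(t))$. Fix $n,J\ge2$ and rationals satisfying
$$0\le a_1\le\dots\le a_{J-1}<a_J-b\le a_J\le\frac1{8n}.\tag3$$
Put $b_J=b$, and $b_j=0$ for $j<J$. Let $\kappa=1-a_1$ and
$$\mathcal C=\{y\in\mathbb R_{\ge0}^2:\ y_1\ge\kappa y_2,\ y_2\ge\kappa y_1\}.$$
We will divide the types into *classes*. Each class is identified with a linear map from capacities to allocations:
$$B(y)=y,\qquad Z(y)=0,$$
$$X_j(y)=y-y_2(1-a_j,\,1-b_j),\qquad Y_j(y)=y-y_1(1-b_j,\,1-a_j)\qquad(j\in[J]).$$
These maps are nonnegative on $\mathcal C$. Note that $X_j(1,1)=(a_j,b_j)$ and $Y_j(1,1)=(b_j,a_j)$.

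**Lemma 2.** In polynomial time one can compute a prior $F$, a partition of its types into these classes, all nonempty, and rationals $c,\sigma>0$ with the following properties.

(a) For $y\in\mathcal C\cap[0,1]^2$, there is a normalized menu $Q_y$ that gives every type of class $\tau$ the allocation $\tau(y)$. Its revenue is $(c+\sigma)|y|$.

(b) The capacity of any normalized menu $Q$ splits as $y=y'+y''$, with $y'\in\mathcal C$ and $y''\ge0$, so that each type of class $\tau$ receives between $\tau(y')$ and $\tau(y')+y''$, and
$$\mathrm{Rev}(Q)-c|y|\le\sigma(|y'|-|y''|).$$

(c) $\Pr(B)\ge7/8$. The construction has a parameter $\varepsilon$, whose reciprocal may be any integer above a bound computable in polynomial time. If $b=0$, the class probabilities depend only on $J$ and $\varepsilon$. In that case $\Pr(X_j)=\Pr(Y_j)=\rho\,\varepsilon^{g_j}$, for a known rational $\rho$ and known positive integers $g_j=O(J^2)$.

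*Proof.* **The grid.** Put $\lambda_j=(1-a_j)/(1-b_j)\in(0,1]$ and $\ell_j=-(\lambda_1+\dots+\lambda_j)$. Define *corners* $P_j=(j,\ell_j)$ for $0\le j\le J$, so $P_0=(0,0)$. Let
$$h=\frac{b\lambda_J}{a_J-a_{J-1}}\in[0,1).$$
Each value is a large number $V$ plus an offset. The *high* offsets are $0,1,\dots,J$ and $J-1+h$. The *low* offsets are $\ell_1,\dots,\ell_J$. We identify a type with its pair $z$ of offsets.

Types with two high offsets have class $B$, and types with two low offsets have class $Z$. *Row $l$* consists of the types $(z_1,\ell_l)$ with $z_1$ high. In row $l$:

- if $z_1\ge l$, the class is $B$;
- if $z_1<l$ and $z_1\le J-2$, the class is $X_{z_1+1}$;
- the type $(J-1+h,\ell_J)$ has class $X_J$;
- if $h>0$, the type $(J-1,\ell_J)$ has class $X_{J-1}$.

The remaining types are mirror images of these, with $Y_j$ in place of $X_j$.

**The menu $Q_y$.** An allocation with a price is the same thing as an affine utility function of $z$ whose gradient is the allocation. Offer
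$$U_B=y\cdot z,\qquad U_0=0,\qquad U_j=y\cdot P_{j-1}+X_j(y)\cdot(z-P_{j-1})\quad(j\in[J]),$$
together with the mirror-image options for the $Y_j$. We check that the option of each type's class is a best option for it.

The function $U_j$ agrees with $U_B$ at both $P_{j-1}$ and $P_j$. The functions $U_0,\dots,U_{J-1}$ depend only on $z_1$, and their slopes are nondecreasing and at most $y_1$. So their maximum $G$ equals $0$ for $z_1\le0$, equals $U_j$ on $[j-1,j]$ for $j<J$, and equals $U_{J-1}$ beyond $J-1$.

Writing $z-P_{J-1}=(\xi,\zeta)$, we have
$$U_J-U_B=-y_2(1-b)(\lambda_J\xi+\zeta),\qquad U_J-U_{J-1}=y_2(a_J-a_{J-1})(\xi+h\zeta/\lambda_J).$$

If $z_2>\ell_J$, then $\zeta\ge0$. Since $h<1$, these two differences are not both positive, so the best unmirrored option gives $\max(U_B,G)$. For $z\ge0$ this is $U_B$. In row $l<J$, the difference $U_B-G$ is nondecreasing in $z_1$ and vanishes at $P_l$, as the classes require.

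If $z_2=\ell_J$, the two differences are nonnegative multiples of $1-\xi$ and $\xi-h$. So $G$ is best for $\xi\le h$ and ties with $U_J$ at $\xi=h$. At $\xi=1$, the options $U_B$ and $U_J$ tie and are best.

In particular, when $z_1<0$ no $U_j$ beats $\max(U_B,0)$. By symmetry, the mirrored options never help when $z_2<0$ or $z\ge0$. This verifies the classes and defines $Q_y$.

The same description gives a fact used below.

> (†) Let $z$ be a type of row $l$ outside $B$, and let $i=\lfloor z_1\rfloor<l$. Then $U_i$ is a best option at $z$. The option assigned to $z$ is also a best option at $P_i$ and at the right-hand neighbour of $z$ in its row.

**The probabilities.** Let $K=J+2$ and $V=\varepsilon^{-2K}$. (A large common shift is known to favour bundling [DDT17, MT].) Give the high offsets, in decreasing order, the weights $1,\varepsilon,\varepsilon^2,\dots$. Give $\ell_l$ the weight $\varepsilon^{4Kl}-\varepsilon^{4K(l+1)}$ for $l<J$, and give $\ell_J$ the weight $\varepsilon^{4KJ}$. Normalize these weights to obtain $F$. For small $\varepsilon$ all values are positive and (c) holds, since the low weights telescope.

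Let $\mathcal P$ be the polytope of triples $(y,x,u)$ in which $(x,u)$ is a normalized menu, $x(z)\le y$ for all $z$, and $|y|=1$. It does not depend on $V$ or $\varepsilon$. Call its points $(y,Q_y)$ with $y\in\mathcal C$ *canonical*.

Type $z$ pays $V|x(z)|+(z\cdot x(z)-u(z))$. Call $|x(z)|$ its *quantity* and $z\cdot x(z)-u(z)$ its *remainder*. A *term* is a quantity or a remainder, summed over a type and its mirror image. On canonical points a term is linear and symmetric in $y$, so it has a constant *canonical value*. In particular, all canonical points have the same revenue $\gamma>0$.

Revenue is a positive combination of the terms. Apart from a common normalization, each coefficient is within a factor $4$ of a power $\varepsilon^r$. We call $r$ the *order* of the term. In increasing order, the terms are:

1. the quantities of the high–high types, all of negative order;
2. their remainders, starting at order $0$;
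3. the terms of rows $1,\dots,J$ in turn. Within a row, the quantities come first, from right to left, and then the remainders.

The terms of the low–low types have positive order.

**Claim.** At any point of $\mathcal P$, a term is at most its canonical value if all terms of smaller order have their canonical values. If all terms have their canonical values, the point is canonical.

We follow the order. A high–high quantity is at most $|y|$, with equality only if $x(z)=y$. When all these are equalities, (IC) gives $u(z)=u(P_0)+y\cdot z$ on the high–high types. Each of their remainders is then $-u(P_0)\le0$, and equality means $u(P_0)=0$. Since $P_0$ can report any low–low type, all low–low types then have $x=0$ and $u=0$.

For a row type of class $B$, the quantity is again at most $|y|$. Equality gives $x(z)=y$, and then $u(z)=y\cdot z$ by (IC) with $P_0$. At $P_1=(1,-\kappa)$ and its mirror image, IR now gives $y\in\mathcal C$. This happens before any row type outside $B$ is reached. Write $(x^*,u^*)$ for $Q_y$.

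Now let $z$ and $i$ be as in (†). Either $i=0$, or the option $U_i$ is taken in an earlier row. In both cases $u(z)\ge u^*(z)$. Let $z'$ be $P_i$ or the right-hand neighbour of $z$. It already has its canonical outcome, so (†) and (IC) give
$$(z'-z)\cdot\big(x(z)-x^*(z)\big)\le u^*(z)-u(z)\le0.$$
The neighbour gives $x_1(z)\le x_1^*(z)$. The vector $P_i-z$ has a nonpositive first coordinate and a positive second coordinate, so also $x_2(z)\le x_2^*(z)$. Equality of the quantities forces $x(z)=x^*(z)$, and then the display forces $u(z)=u^*(z)$. The remainders of the row therefore agree as well. This proves the claim.

**Vertices.** At a noncanonical vertex of $\mathcal P$, consider the terms that deviate from their canonical values. By the claim, those of least order deviate downwards.

By the bound on vertex bit length, there is a polynomially bounded $p$, independent of $\varepsilon$, such that every nonzero deviation at a vertex has absolute value in $[2^{-p},2^p]$. We may also assume there are at most $2^p$ terms. For $\varepsilon<2^{-3p-2}$, every noncanonical vertex therefore earns less than $\gamma$. By bit length again, it earns at most $\gamma-2\sigma$, for some $\sigma\in(0,\gamma)$ computable in polynomial time.

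Put $c=\gamma-\sigma$, which gives (a). For (b), write $(y,Q)$ as a nonnegative combination of vertices. The canonical vertices add up to some $(y',Q_{y'})$. The others contribute allocations in $[0,y'']$ and revenue at most $(c-\sigma)|y''|$. ∎

### 5.2 A rare high value puts a price on capacity

Let $M\ge1$ be the largest value of $F$, and note that $c\le M$. For $H>M$, put
$$\pi=c/H,\qquad F_H=(1-\pi)F+\pi\delta_H.$$
Types without the value $H$ are *base types*. Define the *profit* of a mechanism for $F$ as
$$\Pi=\sum_i\mathbb E\big[\mathrm{Rev}(Q_i)-c|y_i|\big],$$
where $Q_i$ is the menu that buyer $i$ faces and $y_i$ is its capacity.

**Lemma 3.** Consider mechanisms with normalized menus. There is $\eta=O(n^2M^2/H)$ such that:

- a mechanism for $F_H$ whose restriction to base types has profit $\Pi$ earns at most $2nc+\Pi+\eta$;
- a mechanism for $F$ with profit $\Pi$ extends to one for $F_H$ that earns at least $2nc+\Pi-\eta$.

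*Proof.* Fix base reports of a buyer's opponents. Let $Q$ be her menu on base types, with capacity $y=(y_1,y_2)$.

A type $(H,t_2)$ with $t_2\le M$ can imitate a base type that receives $y_1$ of item 1. Its utility is therefore at least $Hy_1-2M$, so it pays at most $H(1-y_1)+3M$. Item 2 is symmetric, and $(H,H)$ pays at most $2H$. The buyer's expected payment is thus at most
$$\mathrm{Rev}(Q)+c(2-|y|)+O(M^2/H).$$
Some opponent has a value $H$ with probability at most $2n\pi$. In that case the buyer's expected payment is at most her expected total value, which is at most $4M$. Summing over buyers proves the first assertion.

For the extension, offer a buyer nothing if an opponent reports a value $H$. Otherwise offer $Q$ with the following additions. If $H(1-y_1)\ge3M$, offer item 1 alone at price $H(1-y_1)-2M$, and do likewise for item 2.

The new prices are at least $M$, so base types keep their options. Other types choose a best option. The type $(H,t_2)$ takes the new option for item 1 whenever it exists, because it gives utility $Hy_1+2M$ and every other option gives at most $Hy_1+M$. In all cases this type pays at least $H(1-y_1)-3M$. At a profile containing $H$, at most one buyer is served, so supply holds. The same summation proves the second assertion. ∎

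We choose $H$ last. Call a quantity *negligible* if its absolute value is at most $2^{\mathrm{poly}}/H$, for a fixed polynomial in $n$ and the bit length of the data of Lemma 2. An $H$ of polynomial bit length makes all such quantities smaller than any tolerance given in binary. Every base profile has probability at least $2^{-\mathrm{poly}}$ under $F$. Hence **a nonnegative function of base profiles with negligible mean is negligible everywhere**.

A *table* assigns a vector $y_i(v_{-i})\in\mathcal C$ to each buyer $i$ and each base profile $v_{-i}$ of her opponents, so that the menus $Q_{y_i(v_{-i})}$ respect supply. Its *value* is $\sum_i\mathbb E|y_i|$. Let $\mathcal Y$ be the largest value of a table.

Fix any optimal mechanism for $F_H$, and apply Lemma 2(b) to all its menus on base types. The vectors $y_i'$ form a table, because passing to them only lowers allocations. Lemmas 2 and 3 give
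$$\sigma\mathcal Y-\eta\ \le\ \mathrm{OPT}(F_H;n,2)-2nc\ \le\ \sigma\sum_i\mathbb E\big(|y'_i|-|y''_i|\big)+\eta.\tag4$$
So the value of this table is within a negligible amount of $\mathcal Y$, and every $y_i''$ is negligible. In particular, at every base profile the mechanism's allocations differ negligibly from those of the table.

### 5.3 The recursion

A buyer's *context* $S$ is the multiset of her opponents' classes other than $B$. Thus $|S|\le n-1$. We write $S\pm\tau$ for adding or removing one copy of $\tau$, and sums over $S$ count multiplicity.

Let $y(S)$ be the average of $y_i'(v_{-i})$ over a uniformly random buyer $i$ and over $v_{-i}$ drawn from $F$, conditioned on the context being $S$. Averaging the supply constraints gives
$$(n-|S|)\,y(S)+\sum_{\tau\in S}\tau\big(y(S-\tau)\big)\le(1,1).\tag5$$

For $y\in\mathcal C\cap[0,1]^2$ we have $|y_1-y_2|\le a_1$. So each coordinate of $\tau(y)$ is at most $2a_J$ for $\tau\ne B$, and buyers outside $B$ together take at most $1/4$ of each item. Profiles with no buyer in $B$ therefore impose no further constraint. It follows that any family in $\mathcal C$ satisfying (5) is itself a table, with value $n\,\mathbb E|y(S)|$.

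**Lemma 4.** Suppose that adding a vector $\Delta\ge0$ to $y(S)$ keeps it in $\mathcal C$ and preserves (5) at $S$. Then $|\Delta|$ is negligible.

*Proof.* Make the addition. Only constraints at contexts $S+\tau$ can fail. Let $\mu$ be the multiplicity of $\tau$ in $S+\tau$. The left side of that constraint grows by at most $\mu|\Delta|$ in each coordinate.

Scale $y(S+\tau)$ down until its smaller coordinate has dropped by $\mu|\Delta|/(n-1-|S|)$, or until it is zero. This repairs the constraint and harms no other. Since $\kappa\ge1/2$, it lowers $|y(S+\tau)|$ by at most $3\mu|\Delta|/(n-1-|S|)$.

The multinomial probabilities satisfy
$$\Pr(S+\tau)\,\frac{\mu}{n-1-|S|}=\Pr(S)\,\frac{\Pr(\tau)}{\Pr(B)},$$
and $\sum_{\tau\ne B}\Pr(\tau)/\Pr(B)\le1/7$. So the value rises by at least $n\Pr(S)|\Delta|(1-3/7)$. By (4), any such rise is negligible. ∎

Write $(\tau_1,\tau_2)=\tau(1,1)$. Define $W$ and $D$ on contexts by
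$$L_r(S)=\sum_{\tau\in S}\tau_rW(S-\tau),\qquad W(S)=\frac{1-\max(L_1(S),L_2(S))}{n-|S|},\qquad D=L_1-L_2.\tag6$$
By induction, $0\le W\le1$ and $|D|\le na_J$. Here $L_r$ represents the amount of item $r$ taken by buyers outside $B$, and the sign of $D$ says which item is scarcer. Both $W(S)$ and $D(S)$ depend only on $n$ and on the pairs $(\tau_1,\tau_2)$ for $\tau\in S$.

**Lemma 5.**

(a) If $a_1=0$, then $\mathrm{OPT}(F_H;n,2)-2nc-2n\sigma\,\mathbb EW(S)$ is negligible.

(b) Let $a_1>0$, $|S|=n-1$ and $|D(S)|\ge5na_1$. Take $H$ large enough, of polynomial bit length. In every optimal mechanism, a buyer of class $B$ facing any base profile with context $S$ receives an allocation $x$ such that $x_2-x_1$ has the sign of $D(S)$ and absolute value at least $a_1/2$.

*Proof.* Let $s_1(S)$ and $s_2(S)$ be the slacks in (5). Lemma 4, with $\Delta$ a multiple of $(1,1)$, shows that the smaller slack is negligible.

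Replacing every vector $y$ in (5) by $(y_1,y_1)$ changes each coordinate of the left side by at most $na_1$. So $y_1(\cdot)$ satisfies the recursion for $W$, with an error of at most $na_1$ plus a negligible amount. Since $na_J\le1/8$, induction gives, up to negligible errors,
$$|y_1(S)-W(S)|\le2na_1,\qquad|s_2(S)-s_1(S)-D(S)|\le3na_1.$$
If $a_1=0$, then $y_1=y_2$, and (4) gives (a).

For (b), suppose $D(S)>0$; the other case is symmetric. Then $s_2(S)\ge s_1(S)+3a_1$, so $s_1(S)$ is negligible. Raising $y_2(S)$ to $y_1(S)/\kappa$ uses at most $\kappa^{-1}-\kappa\le3a_1$ of item 2, which is available. By Lemma 4, $y_1(S)-\kappa y_2(S)$ is negligible.

Both $s_1$ and $y_1-\kappa y_2$ are averages of nonnegative quantities. They are therefore negligible at each individual profile in question. At such a profile the opponents take at most $1/4$ of item 1. So, up to negligible errors, the buyer receives $x_1=\kappa x_2\ge3/4$, and $x_2-x_1=a_1x_2\ge3a_1/4$. ∎

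### 5.4 An identity for the imbalance

Let $d(S)=\sum_{\tau\in S}(\tau_1-\tau_2)$. The next identity extends one in [LLW] to classes that receive both items.

**Lemma 6.** For every context $S$,
$$(n-|S|+1)D(S)=d(S)-\sum_{\tau\in S}\tau_1D(S-\tau)^++\sum_{\tau\in S}\tau_2D(S-\tau)^-.\tag7$$

*Proof.* At each context $S-\tau$, definition (6) gives
$$(n-|S|+1)W=1-L_2-D^+=1-L_1-D^-.$$
Insert the first expression into $L_1(S)$ and the second into $L_2(S)$, and subtract. The sums $\sum_\tau\tau_1L_2(S-\tau)$ and $\sum_\tau\tau_2L_1(S-\tau)$ cancel. Indeed, each is the sum of $\tau_1\tau_2'W(S-\tau-\tau')$ over ordered pairs of distinct occurrences in $S$. ∎

Fix an instance of Lemma 1. Both reductions use
$$\nu=\frac1{32n^4T^2}$$
and have $a_J\le2nT\nu$. This gives the last inequality in (3). It also bounds the two sums in (7) together by $n^2a_J^2\le\nu/8$. Hence:

**(S1)** If $|d(S)|\ge\nu/2$, then $D(S)$ has the sign of $d(S)$.

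Call a class $\tau$ *plain* if one of $\tau_1,\tau_2$ is zero and the other is an integer multiple of $\nu$. Applying (S1) to $S-\tau$ gives:

**(S2)** If $|d(S)|\le\nu/2$, then plain classes contribute nothing to the two sums in (7).

For a context of plain classes, (S1) and (S2) show that $D$ and $d$ have the same sign, including the sign zero.

Let $X$ be a plain class with $X(1,1)=(\nu R,0)$. Let $I$ be a multiset of plain $Y$-classes, and put $\varphi_R(I)=D(X+I)^-$. Then
$$(n-|I|)\,\varphi_R(I)=\Big(\sum_{\tau\in I}\tau_2-\nu R\Big)^+-\sum_{\tau\in I}\tau_2\,\varphi_R(I-\tau).\tag8$$
If $d(X+I)\ge0$, all terms of (8) vanish by the sign rule. Otherwise (8) is (7), since $D(I)\le0$.

### 5.5 Hardness of the revenue

Take $n=k+2$, $J=2k+2$ and
$$b=a_1=0,\qquad a_{j+1}=\nu n\beta_j\quad(j\in[2k]),\qquad a_J=\nu R.$$
Let $R$ run through $R_i=nT-1+i$ for $0\le i\le n$. Condition (3) holds, and all classes other than $B$ are plain. Use the same $\varepsilon<2^{-k}$ for these $n+1$ instances, so that they have the same class probabilities. By Lemma 5(a), approximations of optimal revenues give $w(R)=\mathbb EW(S)$ to any polynomial number of bits.

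Call the classes with indices $2,\dots,J-1$ *ordinary*. A context is *critical* if it consists of $X_J$ and $k$ ordinary $Y$-classes, or is the mirror image of such a context.

At a noncritical context, the sign of $d(S)$ does not depend on $R$. This is clear if $X_J$ and $Y_J$ occur equally often. If $X_J$ occurs more often, there are at most $k-1$ ordinary $Y$-classes, so $d(S)>0$ by Lemma 1. The remaining case is symmetric.

Thus the same item attains the maximum in (6) for all $R_i$. Every $S-\tau$ is noncritical too. By induction, $W(S)$ agrees at the points $R_i$ with a polynomial in $R$ of degree at most $|S|<n$.

Now let $S=X_J+I$ be critical, and let $\beta(I)$ be the sum of the corresponding $\beta_j$. Each $\varphi_R(I-\tau)$ is zero, so (6) and (8) give
$$W(S)=1-\nu R\,W(I)-\frac\nu2\big(n\beta(I)-R\big)^+.$$
Here $W(I)$ does not depend on $R$. On the points $R_i$, the positive part is affine unless $\beta(I)=T$. In that case it is $1$ at $R_0$ and $0$ at the other points, and the members of $I$ are distinct.

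An $n$-th finite difference removes all polynomials of degree below $n$. Counting both mirror images, we obtain
$$\sum_{i=0}^n(-1)^i\binom niw(R_i)=-\nu\,(k+1)!\,\rho^{k+1}\varepsilon^{g_J}\sum_{I\subseteq[2k]:\ \beta(I)=T}\varepsilon^{\sum_{j\in I}g_{j+1}}.$$
The last sum is an integer multiple of $\varepsilon^{k\max_jg_j}$, so rounding recovers it exactly. It is a sum of $N<1/\varepsilon$ powers of $\varepsilon$. Hence its digits in base $1/\varepsilon$ add up to $N$.

Exact values of $\mathrm{OPT}$ supply the required approximations, and so do comparisons, by binary search. This proves part 1.

### 5.6 Hardness of construction

Take $n=J=2k+3$. Let $R\in\{T-1,T,T+1\}$. For a rational threshold $\theta\in[0,1/2]$ and a rational tolerance $e\in(0,1]$, put
$$a_1=\frac{\nu e}{10n},\qquad a_{j+1}=\nu\beta_j\quad(j\in[2k]),\qquad a_{J-1}=\nu R,$$
$$b=\nu,\qquad a_J=b+\nu\big(\beta([2k])-R-\theta\big).$$
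Condition (3) holds because $\beta_{2k}<T$ and $\beta([2k])\ge2T+3$.

Identify a set $I\subseteq[2k]$ with $\{Y_{j+1}:j\in I\}$. Consider the contexts
$$S_0=X_{J-1}+[2k],\qquad S^*=S_0+X_J.$$
We have $D(S_0)=-\varphi_R([2k])\in[-1/8,0]$, a number independent of $\theta$ and $e$. Also $|S^*|=n-1$ and $d(S^*)=-\nu\theta$.

By (S2), only the two-item class $X_J$ contributes to the sums in (7) at $S^*$. Therefore
$$2D(S^*)=\nu\big(\varphi_R([2k])-\theta\big).$$
If $|\varphi_R([2k])-\theta|\ge e$, then $|D(S^*)|\ge5na_1$. By Lemma 5(b), one query to any construction oracle, with precision $a_1/8$, then tells whether $\varphi_R([2k])>\theta$. Bisection on $\theta$ finds $\varphi_R([2k])$ within $2e$, using $O(1+\log(1/e))$ queries.

It remains to recover $N$. Put $\Gamma=(\varphi_{T-1}-2\varphi_T+\varphi_{T+1})/\nu$. Taking second differences in (8) gives
$$(n-|I|)\,\Gamma(I)=\mathbf 1[\beta(I)=T]-\nu\sum_{j\in I}\beta_j\,\Gamma(I\setminus\{j\}).$$
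Every set with sum $T$ has $k$ elements, and it is reached from $[2k]$ by $k!$ orders of deletion. Unrolling the recursion gives
$$\Gamma([2k])=\frac{(-\nu\Lambda)^k\,k!}{3\cdot4\cdots(k+3)}\sum_{I:\ \beta(I)=T}\ \prod_{j\notin I}\frac{\beta_j}\Lambda.$$
Each product lies in $[1,\,1+2k\,16^{-k}]$, and $N\le2^k$. So the sum lies in $[N,\,N+1/16]$. A tolerance $e$ of polynomial bit length therefore determines $N$ by rounding. This proves part 2, and with it Theorem C. ∎
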